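\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\mvmap}{\rightrightarrows}
\newcommand{\setdef}[2]{\left\{ #1 \,\middle|\, #2 \right\}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\scR}{\mathscr R}
\newcommand{\sJ}{\mathsf J}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tE}{\widetilde E}
\newcommand{\tK}{\widetilde K}
\newcommand{\tU}{\widetilde U}
\newcommand{\tV}{\widetilde V}
\newcommand{\tcD}{\widetilde{\mathcal D}}
\newcommand{\incl}{\tilde\iota}
\newcommand{\sAtt}{\mathsf{Att}}
\newcommand{\sANbhdR}{\mathsf{ANbhd}_{\scR}}
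\newcommand{\sInvsetp}{\mathsf{Invset}^{+}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Direct Construction of Attractor Lattices\\ for a Class of Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kalies, Rivas, and Wehbe on attractor lattices of hybrid systems with the trapping guard condition. Sending each point of the suspension to the nearest endpoint of its attached interval yields both the isomorphism of attractor lattices and the epimorphism of regular closed attracting neighborhoods. For finite realization, we lift a finite lattice of attractors to a lattice of attracting blocks by an explicit formula, and we test these blocks at one point of each grid element. The argument needs no grids on the suspension and no prior lifting or realization theorem, and it applies to grids that are not nested.
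\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper gives a simpler proof of the main theorem of Kalies, Rivas, and Wehbe~\cite{KRW}, which carries the lattice theory of attractors over to dynamical systems with resets. For continuous dynamics on a compact metric space, a finite lattice of attractors can be lifted to a lattice of attracting neighborhoods. This is due to Robbin and Salamon~\cite{RS} for invertible systems and to Kalies, Mischaikow, and Vandervorst~\cite{KMV1} in general, and it is closely related to the index filtrations of Franzosa~\cite{Franzosa}. The realization theorem of~\cite{KMV2} shows that the lift can be found among the forward invariant sets of finite directed graphs, provided that these graphs approximate the dynamics on nested grids of vanishing diameter.

A hybrid system $\cH=(X,\varphi,G,r)$ flows by $\varphi$ off a closed guard set $G\subseteq X$ and jumps by $r$ on $G$. Its suspension $\Sigma X$ is formed by attaching to $X$ an interval from each $g\in G$ to $r(g)$. Kvalheim, Gustafson, and Koditschek~\cite{KGK} showed that the trapping guard condition makes the natural semiflow $\Phi$ on $\Sigma X$ continuous. Let $\incl:X\to\Sigma X$ be the inclusion, and put $\rho(\tE):=\cl_X\Int_X(\incl^{-1}(\tE))$ for $\tE\subseteq\Sigma X$. With the notation of Section~\ref{sec:preliminaries}, we prove the following.

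\begin{theorem}[{cf.~\cite[Theorem~1.1]{KRW}}]
\label{thm:main}
Suppose that the hybrid system $\cH=(X,\varphi,G,r)$ on the compact metric space $X$ satisfies the trapping guard condition.
\begin{enumerate}[(i)]
\item The maps $\incl^{-1}:\sAtt(\Sigma X,\Phi)\to\sAtt(\cH)$ and $A\mapsto\Sigma(A)$ are mutually inverse isomorphisms of bounded lattices.
\item The identity $\omega(\rho(\tU),\cH)=\incl^{-1}(\omega(\tU,\Phi))$ holds for all $\tU\in\sANbhdR(\Sigma X,\Phi)$. On a sublattice $\tcD\subseteq\sANbhdR(\Sigma X,\Phi)$, the map $\rho$ is a lattice epimorphism onto $\sANbhdR(X,\cH)$, and $\tcD$ is the whole lattice when $\Int_X(G\cup r(G))=\emptyset$.
\item For any grids $\cX_n$ on $X$ with $\diam(\cX_n)\to0$, there are multivalued maps $\cF_n^X:\cX_n\mvmap\cX_n$ with the following property. If $\cA\subseteq\sAtt(\cH)$ is a finite sublattice and $n$ is sufficiently large, then there is a lattice monomorphism
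\[
  \ell_n:\cA\hookrightarrow\sInvsetp(\cX_n,\cF_n^X)
\]
such that the sets $|\ell_n(A)|$, $A\in\cA$, form a sublattice of $\sANbhdR(X,\cH)$ and $\omega(|\ell_n(A)|,\cH)=A$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorems~\ref{thm:attractors} and~\ref{thm:neighborhoods}, together with Proposition~\ref{prop:transfer}(i). Part (iii) is Theorem~\ref{thm:realization}. It contains the statement in~\cite{KRW}, where the grids are also required to be nested. Apart from elementary facts about $\omega$-limits, lattices, and grids, the only result that we import is the continuity of the suspension (Theorem~\ref{thm:suspension}).

For parts (i) and (ii), we send each point of an attached interval to its nearest endpoint. This map gives the $\omega$-limit identity of~\cite{KGK} in a few lines, and it extends attracting neighborhoods from $X$ to $\Sigma X$. The extension is a variant of the sets $W_{a,b}(U)$ of~\cite{KRW}, which are adapted from~\cite{KGK}. The boundary condition by which we define $\tcD$ is taken from~\cite[Lemma~4.9]{KRW}. Using it as the definition lets one argument cover both cases of part (ii).

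The main simplification is in part (iii). The proof in~\cite{KRW} builds nested grids on $\Sigma X$, approximates a fixed-time map on them, applies the realization theorem, and contracts paths to return to $\cX_n$. The realization theorem in turn rests on an inductive lifting of repellers and on attractor--repeller duality~\cite{KMV1,KMV2}. We replace all of this by two formulas. Take any attracting block $N_P$ for each join-irreducible attractor $P$, and let $h(P)$ count the join-irreducibles that contain $P$. For large $T$,
\[
  L(\tA):=\bigcup_{P\subseteq\tA}\Phi^{-h(P)T}(N_P)
\]
is a lattice of attracting blocks (Proposition~\ref{prop:lift}). Then take any point $x_\mu$ in each grid element and set
\[
  \ell_n(A):=\setdef{\mu\in\cX_n}{x_\mu\in L(\Sigma(A))}.
\]
This is a lattice homomorphism because it is a preimage, and it is forward invariant on fine grids because blocks tolerate small errors. That tolerance is well known, see for instance~\cite{GGM}, but we are not aware of an earlier use of these two formulas.

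Our maps $\cF_n^X$ are defined directly from hybrid trajectories of bounded length, in the spirit of Akin's treatment of hybrid systems as closed relations~\cite{Akin}. All of their forward invariant sets evaluate to attracting neighborhoods (Proposition~\ref{prop:sound}). The same $\ell_n$ also works for the maps constructed in~\cite{KRW} (Proposition~\ref{prop:induced}).

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Lattices, Attractors, and Grids}

All lattices are bounded. Sublattices contain $0$ and $1$, and homomorphisms preserve them. In a finite distributive lattice, every element is the join of the join-irreducible elements below it, and a join-irreducible element below $a\vee b$ lies below $a$ or below $b$.

Let $Y$ be a compact metric space. The \emph{regular closed} sets $E=\cl\Int E$ form a distributive lattice $\scR(Y)$ with $E\vee F=E\cup F$ and $E\wedge F=\cl\Int(E\cap F)$. If $D\subseteq Y$ is dense and $E\in\scR(Y)$, then $E=\cl(E\cap D)$. Hence two regular closed sets that agree on a dense set are equal.

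For a continuous semiflow $\Phi$ on $Y$, we write $\Phi^t:=\Phi(t,\cdot)$, denote the preimage of $N$ under $\Phi^t$ by $\Phi^{-t}(N)$, and put
\[
  \omega(U,\Phi):=\bigcap_{T\geq0}\cl\Phi([T,\infty),U).
\]
This set is compact and \emph{invariant}, meaning that each $\Phi^t$ maps it onto itself. The operator $\omega(\cdot,\Phi)$ is monotone, commutes with finite unions, fixes compact invariant sets, and takes the same value on $U$ and $\cl U$~\cite[Proposition~2.11]{KMV1}. By definition, it also takes the same value on $U$ and $\Phi(I,U)$ for nonempty bounded $I\subseteq[0,\infty)$. By compactness, each neighborhood of $\omega(U,\Phi)$ contains $\Phi^t(U)$ for all large $t$.

If $\omega(U,\Phi)\subseteq\Int U$, then $U$ is an \emph{attracting neighborhood} and $\omega(U,\Phi)$ is its \emph{attractor}. The regular closed attracting neighborhoods form a sublattice $\sANbhdR(Y,\Phi)$ of $\scR(Y)$. Ordered by inclusion, the attractors form a distributive lattice $\sAtt(Y,\Phi)$ with $A\vee B=A\cup B$, $A\wedge B=\omega(A\cap B,\Phi)$, and bounds $\emptyset$ and $\omega(Y,\Phi)$~\cite{KMV1,KMV2}.

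A \emph{grid} $\cX$ on $Y$ indexes a finite cover by nonempty regular closed sets $|\mu|$ with disjoint interiors, and $\diam(\cX)$ is the largest of their diameters. The \emph{evaluation} $|\cU|:=\bigcup_{\mu\in\cU}|\mu|$ is a lattice monomorphism $\cP(\cX)\to\scR(Y)$~\cite{KMV2}. If $\cU$ contains every grid element that meets a set $K$, then $K\subseteq\Int|\cU|$, since the remaining elements have closed union. For a multivalued map $\cF:\cX\mvmap\cX$, the families $\cU$ with $\cF(\mu)\subseteq\cU$ for all $\mu\in\cU$ are called \emph{forward invariant}. They form a sublattice $\sInvsetp(\cX,\cF)$ of $\cP(\cX)$.

\subsection{Hybrid Dynamical Systems}

The setting is that of~\cite{KGK,KRW}. In a \emph{hybrid system} $\cH=(X,\varphi,G,r)$, the space $X$ is compact metric, $G\subseteq X$ is closed, $r:G\to X$ is continuous, and $\varphi$ is a continuous local semiflow on $X\setminus G$. Let $\sigma(x)$ be the lifetime of the $\varphi$-orbit of $x$, with $\sigma=0$ on $G$. Orbits of finite lifetime are assumed to converge to a point of $G$, and $\bar\varphi$ denotes $\varphi$ extended by these limits and by $\bar\varphi(0,g)=g$ on $G$. The \emph{trapping guard condition} asks for an open set $U_G\supseteq G$ such that $\sigma$ is finite and continuous on $U_G$ and $\bar\varphi$ is continuous on $\setdef{(t,x)}{x\in U_G,\ 0\leq t\leq\sigma(x)}$. We assume it throughout.

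The trajectory of $x$ follows $\bar\varphi$ until it arrives at some $g\in G$, jumps to $r(g)$, and repeats. Write $\psi_x(t,n)$ for its state after flow time $t$ and $n$ jumps, where this is defined. For $I\subseteq[0,\infty)$ and $U\subseteq X$, put
\[
  \psi(I,U):=\setdef{\psi_x(t,n)}{x\in U,\ t+n\in I},
  \qquad
  \omega(U,\cH):=\bigcap_{T\geq0}\cl_X\psi([T,\infty),U).
\]
The sets $\sANbhdR(X,\cH)$ and $\sAtt(\cH)$ are defined from $\omega(\cdot,\cH)$ as for semiflows. We do not assume that they are lattices, since this will follow from the proofs.

The \emph{suspension} $\Sigma X$ is the quotient of $X\sqcup(G\times[0,1])$ by $(g,0)\sim g$ and $(g,1)\sim r(g)$, with quotient map $\pi$ and $\incl:=\pi|_X$. Under the \emph{suspension semiflow} $\Phi$, a point of $\incl(X\setminus G)$ follows $\bar\varphi$ until it arrives at $\incl(G)$, and a point $\pi(g,s)$ with $0\leq s<1$ moves at unit speed along its interval to $\incl(r(g))$, where the same rules resume.

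\begin{theorem}[{\cite[Proposition~6.9]{KGK}}]
\label{thm:suspension}
Under the trapping guard condition, $\Phi$ is a continuous semiflow on the compact metrizable space $\Sigma X$.
\end{theorem}

We identify $X$ with the closed subspace $\incl(X)$, so that $\incl^{-1}(\tE)=X\cap\tE$. Topological operations in $X$ carry a subscript, and those in $\Sigma X$ do not. For $A\subseteq X$, let
\[
  \Sigma(A):=A\cup\pi\bigl((A\cap G)\times[0,1]\bigr).
\]
An orbit of $\Phi$ spends one unit of time on each jump, and it can enter an attached interval only through the initial point. Therefore
\begin{align}
  \psi(I,U)&=X\cap\Phi(I,U) &&(U\subseteq X),\label{eq:trace}\\
  \Phi^s(y)=\pi(g,s)&\iff y=g &&(g\in G,\ 0<s<1).\label{eq:entry}
\end{align}

\section{The Suspension Correspondence}
\label{sec:correspondence}

\subsection{Nearest endpoints and \texorpdfstring{$\omega$}{omega}-limits}

Let $\eta:\Sigma X\mvmap X$ be the multivalued map with graph
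\[
  \setdef{(x,x)}{x\in X}
  \cup\setdef{(\pi(g,s),g)}{g\in G,\ 0\leq s\leq\tfrac12}
  \cup\setdef{(\pi(g,s),r(g))}{g\in G,\ \tfrac12\leq s\leq1}.
\]
This graph is compact, every $\eta(y)$ is nonempty, and $\eta(x)=\{x\}$ for $x\in X$. Consequently,
\begin{equation}
  y_k\to x\in X\ \text{ and }\ x_k\in\eta(y_k)\quad\Longrightarrow\quad x_k\to x.
  \label{eq:continuity}
\end{equation}
If $\Phi^t(y)=\pi(g,s)$ with $t\geq1$ and $0<s<1$, then~\eqref{eq:entry} shows that the orbit of $y$ is at $g$ at time $t-s$ and at $r(g)$ one unit later. Hence
\begin{equation}
  \eta(\Phi^t(y))\subseteq\Phi([t-1,t+1],y)\qquad\forall y\in\Sigma X,\ t\geq1.
  \label{eq:orbit}
\end{equation}

The identities in the next lemma are known from~\cite{KGK,RK,KRW}. We prove them using $\eta$.

\begin{lemma}
\label{lem:omega}
Let $U\subseteq X$ and $\tU\subseteq\Sigma X$, and put $\tK:=\omega(\tU,\Phi)$ and $K:=X\cap\tK$.
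\begin{enumerate}[(i)]
\item $\omega(U,\cH)=X\cap\omega(U,\Phi)$.
\item $\eta(\tK)\subseteq K$ and $\tK=\Sigma(K)$.
\item If $K\subseteq U\subseteq\tU$, then $\omega(U,\cH)=K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the inclusion $\subseteq$ follows from~\eqref{eq:trace}. Conversely, let $y_k\in\Phi^{t_k}(U)$ converge to $x\in X$ with $t_k\to\infty$, and pick $x_k\in\eta(y_k)$. Then $x_k\in\psi([t_k-1,\infty),U)$ by~\eqref{eq:orbit} and~\eqref{eq:trace}, and $x_k\to x$ by~\eqref{eq:continuity}. Thus $x\in\omega(U,\cH)$.

For (ii), the invariance of $\tK$ and~\eqref{eq:orbit} give $\eta(\tK)\subseteq K$. Invariance and~\eqref{eq:entry} give the first inclusion in
\[
  \tK\subseteq\Sigma(K)\subseteq\Phi([0,1],K)\subseteq\tK,
\]
and the other two are immediate.

For (iii), this display yields $\omega(K,\Phi)=\omega(\tK,\Phi)=\tK$. Hence $\omega(U,\Phi)=\tK$ by monotonicity, and (i) applies.
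\end{proof}

\subsection{Attractors}

\begin{proposition}
\label{prop:transfer}
Attracting neighborhoods pass between $\Sigma X$ and $X$ as follows.
\begin{enumerate}[(i)]
\item If $\tU$ is a closed attracting neighborhood for $\Phi$, then $\rho(\tU)\in\sANbhdR(X,\cH)$ and $\omega(\rho(\tU),\cH)=X\cap\omega(\tU,\Phi)$.
\item If $U$ is an attracting neighborhood for $\cH$, then $W:=\setdef{y\in\Sigma X}{\eta(y)\subseteq\Int_XU}$ is an open attracting neighborhood for $\Phi$, and
\[
  X\cap\omega(W,\Phi)=\omega(U,\cH),\qquad X\cap W=\Int_XU,\qquad X\cap\cl W=\cl_X\Int_XU.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), apply Lemma~\ref{lem:omega}(iii) to the inclusions
\[
  X\cap\omega(\tU,\Phi)\subseteq X\cap\Int\tU\subseteq\Int_X\rho(\tU)\subseteq\rho(\tU)\subseteq\tU.
\]

For (ii), $W$ is open because $\eta$ has compact graph. The identity $X\cap W=\Int_XU$ is clear, and the one for $X\cap\cl W$ follows from it and~\eqref{eq:continuity}. Let $\tA:=\omega(U,\Phi)$. By Lemma~\ref{lem:omega}(i) and (ii),
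\[
  \eta(\tA)\subseteq X\cap\tA=\omega(U,\cH)\subseteq\Int_XU,
\]
so $\tA\subseteq W$. If $x\in\eta(y)$, then one of $x,y$ flows to the other in time at most $\frac12$. Thus $\Phi^1(W)\subseteq\Phi([0,2],U)$, and $\omega(W,\Phi)\subseteq\tA$. Since $\tA$ is an invariant subset of $W$, we conclude that $\omega(W,\Phi)=\tA\subseteq W$.
\end{proof}

\begin{theorem}
\label{thm:attractors}
Ordered by inclusion, $\sAtt(\cH)$ is a distributive lattice with $A\vee B=A\cup B$ and $A\wedge B=\omega(A\cap B,\cH)$. The map $\tA\mapsto X\cap\tA$ is a lattice isomorphism $\sAtt(\Sigma X,\Phi)\to\sAtt(\cH)$ whose inverse is $\Sigma$.
\end{theorem}

\begin{proof}
Every attractor of $\Phi$ has a closed attracting neighborhood, so Proposition~\ref{prop:transfer} shows that the map is well defined and onto. By Lemma~\ref{lem:omega}(ii), $\Sigma$ is its inverse. Both maps preserve inclusion, so they are order isomorphisms and carry over the lattice structure. The join is clearly the union. For the meet, apply Lemma~\ref{lem:omega}(iii) with $\tU=\tA\cap\tB$ and $U=X\cap\tU$.
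\end{proof}

\subsection{Attracting neighborhoods}

Define
\[
  \tcD:=\setdef{\tU\in\sANbhdR(\Sigma X,\Phi)}{X\cap\partial\tU\text{ is nowhere dense in }X}.
\]

\begin{theorem}
\label{thm:neighborhoods}
The families $\tcD$ and $\sANbhdR(X,\cH)$ are sublattices of $\sANbhdR(\Sigma X,\Phi)$ and $\scR(X)$, respectively, and $\rho:\tcD\to\sANbhdR(X,\cH)$ is a lattice epimorphism. If $\Int_X(G\cup r(G))=\emptyset$, then $\tcD=\sANbhdR(\Sigma X,\Phi)$.
\end{theorem}

\begin{proof}
Clearly $\tcD$ contains both bounds and $\rho$ preserves them. Let $\tU,\tV\in\tcD$ and $Z:=\partial\tU\cup\partial\tV$, so that $X\cap Z$ is nowhere dense in $X$. Each point outside $Z$ has an open neighborhood on which the indicator functions of $\tU$ and $\tV$ are constant. On that neighborhood, the closures and interiors in the definitions of $\wedge$ and $\rho$ have no effect. Hence the boundaries of $\tU\vee\tV$ and $\tU\wedge\tV$ lie in $Z$, and $\tcD$ is a sublattice. For the same reason, $\rho(\tU\wedge\tV)$ and $\rho(\tU)\wedge\rho(\tV)$ both agree with $\tU\cap\tV$ on the dense subset $X\setminus Z$ of $X$. Being regular closed, they are equal. The same argument applies to joins, so $\rho:\tcD\to\scR(X)$ is a homomorphism.

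Its image lies in $\sANbhdR(X,\cH)$ by Proposition~\ref{prop:transfer}(i). Given $U\in\sANbhdR(X,\cH)$, take $W$ from Proposition~\ref{prop:transfer}(ii). Then $\tU:=\cl W$ is a regular closed attracting neighborhood with $X\cap\tU=U$ and $X\cap\partial\tU\subseteq U\setminus\Int_XU$. Thus $\tU\in\tcD$ and $\rho(\tU)=U$. The image is therefore $\sANbhdR(X,\cH)$, which is consequently a sublattice.

Finally, $X_0:=X\setminus(G\cup r(G))$ is the complement of the compact set $\pi(G\times[0,1])$, so it is open in $\Sigma X$. If $X_0$ is dense in $X$, then every nonempty open subset of $X$ contains a nonempty open subset of $\Sigma X$. It then cannot lie in the boundary of a closed subset of $\Sigma X$, and the condition defining $\tcD$ always holds.
\end{proof}

\section{Finite Realization}
\label{sec:realization}

\subsection{Lattices of attracting blocks}

In this subsection, $\Phi$ is any continuous semiflow on a compact metric space $Y$.

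\begin{definition}
An \emph{attracting block} is a closed set $N\subseteq Y$ with $\Phi^t(N)\subseteq\Int N$ for all $t>0$.
\end{definition}

A block is an attracting neighborhood, because $\omega(N,\Phi)\subseteq\Phi^1(N)$. Finite unions of blocks are blocks. The preimages $\Phi^{-t}(N)$ of a block are blocks by continuity, they increase with $t\geq0$, and they have the same attractor as $N$.

The following fact is classical~\cite{Conley}. The proof uses an exponentially weighted maximum, a standard device for constructing Lyapunov functions.

\begin{lemma}
\label{lem:block}
Every attractor is the $\omega$-limit of an attracting block.
\end{lemma}

\begin{proof}
Let $A=\omega(U,\Phi)\subseteq\Int U$. Choose a continuous $\beta:Y\to[0,2]$ that vanishes near $A$ and equals $2$ outside $U$, and choose $T$ such that $\beta=0$ on $\Phi([T,\infty),U)$. The function
\[
  v(y):=\max_{0\leq t\leq T}e^t\beta(\Phi^t(y))
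\]
is continuous, and $N:=\{v\leq1\}$ satisfies $A\subseteq N\subseteq U$. Hence $\omega(N,\Phi)=A$. For $y\in N$ we have $e^t\beta(\Phi^t(y))\leq1$ for all $t\geq0$, so $v(\Phi^s(y))\leq e^{-s}<1$ for $s>0$. Thus $N$ is a block.
\end{proof}

Blocks chosen independently may overlap more than the meets of their attractors allow. We absorb the overlaps by pulling the blocks of smaller attractors further back in time.

\begin{proposition}
\label{prop:lift}
For every finite sublattice $\cA\subseteq\sAtt(Y,\Phi)$, there is a lattice homomorphism $L:\cA\to(\cP(Y),\cup,\cap)$ such that each $L(A)$ is an attracting block with attractor $A$.
\end{proposition}

\begin{proof}
Let $\sJ$ be the set of join-irreducible elements of $\cA$. The letters $P,Q,R$ range over $\sJ$. Choose a block $N_P$ for each $P$. Then $\bigcup_{R\subseteq A}N_R$ is a block with attractor $A$ for each $A\in\cA$. Moreover, $\omega(N_P\cap N_Q,\Phi)$ is a compact invariant subset of $P\cap Q$, so it lies in $P\wedge Q$. Hence there is $T>0$ such that
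\begin{equation}
  \Phi^T(Y)\subseteq\bigcup_{R}N_R,
  \qquad
  \Phi^T(N_P\cap N_Q)\subseteq\bigcup_{R\subseteq P\wedge Q}N_R\quad\forall P,Q.
  \label{eq:absorb}
\end{equation}
Define
\[
  h(P):=\#\setdef{Q\in\sJ}{Q\supseteq P},
  \qquad
  M_P:=\Phi^{-h(P)T}(N_P),
  \qquad
  L(A):=\bigcup_{P\subseteq A}M_P.
\]
Each $L(A)$ is a block with attractor $A$, and $L(\emptyset)=\emptyset$. Since $h\geq1$, the first inclusion in~\eqref{eq:absorb} shows that $L$ sends the greatest element to $Y$. The map $L$ preserves joins because $P\subseteq A\cup B$ implies $P\subseteq A$ or $P\subseteq B$.

It remains to prove $L(A)\cap L(B)\subseteq L(A\wedge B)$, the reverse inclusion being clear. Let $y\in M_P\cap M_Q$ with $P\subseteq A$ and $Q\subseteq B$. If $P$ and $Q$ are comparable, then the smaller one lies in $A\wedge B$, and we are done. Otherwise, let $k:=\max\{h(P),h(Q)\}$. Blocks are forward invariant, so $\Phi^{kT}(y)\in N_P\cap N_Q$. By~\eqref{eq:absorb}, $\Phi^{(k+1)T}(y)\in N_R$ for some $R\subseteq P\wedge Q$. This $R$ lies strictly below both $P$ and $Q$, so $h(R)\geq k+1$. Therefore $y\in M_R\subseteq L(A\wedge B)$.
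\end{proof}

\subsection{The multivalued map on the base grid}

We return to $\cH$ and its suspension. Let $\cX_n$ be grids on $X$ with $\diam(\cX_n)\to0$. Fix $\tau>0$ and tolerances $\varepsilon_n\geq0$ with $\varepsilon_n\to0$, where $\varepsilon_n=0$ is allowed. Writing $\overline B_\varepsilon(E)$ for the closed $\varepsilon$-neighborhood of $E$ in $X$, define
\begin{equation}
  \cF_n^X(\mu):=\setdef{\nu\in\cX_n}{|\nu|\cap\overline B_{\varepsilon_n}\bigl(\psi([\tau,2\tau+1],|\mu|)\bigr)\neq\emptyset}.
  \label{eq:map}
\end{equation}
Choose a point $x_\mu\in|\mu|$ for every $\mu\in\cX_n$.

\begin{theorem}
\label{thm:realization}
Let $\cA\subseteq\sAtt(\cH)$ be a finite sublattice, and let $L$ be the homomorphism of Proposition~\ref{prop:lift} for its image under $\Sigma$. For all sufficiently large $n$,
\[
  \ell_n(A):=\setdef{\mu\in\cX_n}{x_\mu\in L(\Sigma(A))}
\]
defines a lattice monomorphism $\cA\hookrightarrow\sInvsetp(\cX_n,\cF_n^X)$. Its evaluations form a sublattice of $\sANbhdR(X,\cH)$, and $\omega(|\ell_n(A)|,\cH)=A$ for all $A\in\cA$.
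\end{theorem}

\begin{proof}
The map $\ell_n:\cA\to\cP(\cX_n)$ is the composition of $\Sigma$, $L$, and the preimage under $\mu\mapsto x_\mu$, so it is a lattice homomorphism. Hence so is $A\mapsto|\ell_n(A)|\in\scR(X)$.

Fix $A\in\cA$, and put $N:=L(\Sigma(A))$, $N^-:=\Phi^{\tau/2}(N)$, and $N^+:=\Phi^{-\tau/2}(N)$. These sets are compact. Since $N$ is a block with attractor $\Sigma(A)$,
\begin{equation}
  \Sigma(A)\subseteq N^-\subseteq\Int N,
  \qquad
  N\subseteq\Int N^+,
  \qquad
  \Phi([\tau,\infty),N^+)\subseteq N^-.
  \label{eq:margins}
\end{equation}
By compactness, for all large $n$,
\begin{enumerate}[(a)]
\item every element of $\cX_n$ that meets $\overline B_{\varepsilon_n}(X\cap N^-)$ is contained in $N$, and
\item every element of $\cX_n$ that meets $N$ is contained in $N^+$.
\end{enumerate}
By (b), $|\ell_n(A)|\subseteq N^+$, so $\psi([\tau,\infty),|\ell_n(A)|)\subseteq X\cap N^-$ by~\eqref{eq:trace} and~\eqref{eq:margins}. Then (a) shows that $\ell_n(A)$ is forward invariant under $\cF_n^X$. It also shows that $\ell_n(A)$ contains every grid element that meets $A$, so $A\subseteq\Int_X|\ell_n(A)|$. Since $\omega(N^+,\Phi)=\Sigma(A)$, Lemma~\ref{lem:omega}(iii) with $\tU=N^+$ yields $\omega(|\ell_n(A)|,\cH)=A$. In particular, $|\ell_n(A)|\in\sANbhdR(X,\cH)$.

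As $\cA$ is finite, these conclusions hold for all $A$ at once when $n$ is large. Finally, $\ell_n$ is injective because $\ell_n(A)$ determines $A$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remaining two propositions are not needed for it. The first explains the time window in~\eqref{eq:map}.

\begin{proposition}
\label{prop:sound}
For every $n$ and every $\cU\in\sInvsetp(\cX_n,\cF_n^X)$, we have $|\cU|\in\sANbhdR(X,\cH)$.
\end{proposition}

\begin{proof}
Let $U:=|\cU|$. The set $K:=\psi([\tau,2\tau+1],U)$ is compact by~\eqref{eq:trace}. Every grid element that meets $K$ belongs to $\cU$, so $K\subseteq\Int_XU$. It suffices to show that $\Phi^t(x)\in K$ whenever $x\in U$, $t\geq\tau$, and $\Phi^t(x)\in X$, since then $\omega(U,\cH)\subseteq K$.

We use induction on $\lfloor t/\tau\rfloor$. The claim is immediate for $t\leq2\tau+1$. For larger $t$, choose $s\in[t-\tau-1,t-\tau]$ with $\Phi^s(x)\in X$, which is possible because an orbit visits $X$ in each closed time interval of length one. Then $s>\tau$, so $\Phi^s(x)\in K\subseteq U$ by induction. Since $t-s\in[\tau,\tau+1]$, we obtain $\Phi^t(x)\in K$.
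\end{proof}

\subsection{Maps induced from suspension grids}

Fix a metric on $\Sigma X$. Let $\Xi_n$ be grids on $\Sigma X$ with $\diam(\Xi_n)\to0$, and let $d_n:\cX_n\to\Xi_n$ be injections with $|\mu|\subseteq|d_n(\mu)|$. Suppose that $\cF_n:\Xi_n\mvmap\Xi_n$ are maps for which $\xi'\in\cF_n(\xi)$ implies that $|\xi'|$ meets the $\delta_n$-neighborhood of $\Phi^\tau(|\xi|)$, where $\delta_n\to0$. Let $\cG_n:\cX_n\mvmap\cX_n$ be any maps such that $\nu\in\cG_n(\mu)$ only if some path of $\cF_n$ leads from $d_n(\mu)$ to $d_n(\nu)$. The base grid maps of~\cite[Section~5]{KRW} are of this form.

\begin{proposition}
\label{prop:induced}
Theorem~\ref{thm:realization} holds with $\cG_n$ in place of $\cF_n^X$, for the same $\ell_n$.
\end{proposition}

\begin{proof}
Only forward invariance has to be checked. Choose points $y_\xi\in|\xi|$ with $y_{d_n(\mu)}=x_\mu$, and let $N$ and $N^\pm$ be as in~\eqref{eq:margins}. For large $n$, every element of $\Xi_n$ that meets $N$ lies in $N^+$, and every element that meets the $\delta_n$-neighborhood of $N^-$ lies in $N$. Since $\Phi^\tau(N^+)\subseteq N^-$, the family $\setdef{\xi\in\Xi_n}{y_\xi\in N}$ is forward invariant under $\cF_n$. Its preimage under $d_n$ is $\ell_n(A)$, which is therefore forward invariant under $\cG_n$.
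\end{proof}

\section{Examples}
\label{sec:examples}

The first example shows the role of the delays $h(P)T$, and the second specializes the result to continuous maps.

\begin{example}
The flow of $\dot y=-y(1-y^2)$ on $[-1,1]$ has the join-irreducible attractors $P=[-1,0]$, $Q=[0,1]$, and $R=P\wedge Q=\{0\}$. The blocks $N_P=[-1,\frac12]$, $N_Q=[-\frac12,1]$, and $N_R=[-\frac14,\frac14]$ do not preserve this meet. Here $h(P)=h(Q)=1$ and $h(R)=3$, and~\eqref{eq:absorb} holds once $\Phi^T(\frac12)\leq\frac14$. Then
\[
  M_P\cap M_Q=\Phi^{-T}\left([-\tfrac12,\tfrac12]\right)\subseteq\Phi^{-3T}(N_R)=M_R,
\]
so $L(P)=M_P\cup M_R$ and $L(Q)=M_Q\cup M_R$ intersect exactly in $L(R)=M_R$.
\end{example}

\begin{example}
A continuous map $f:X\to X$ is a hybrid system with $G=X$ and $r=f$. It satisfies the trapping guard condition, and its hybrid attractors are the attractors of $f$. For $\tau=\frac13$, the only integer in $[\tau,2\tau+1]$ is $1$, so $\cF_n^X(\mu)$ consists of the grid elements that meet $\overline B_{\varepsilon_n}(f(|\mu|))$. Deleting edges preserves forward invariance. Theorem~\ref{thm:realization} therefore lifts each finite lattice of attractors of $f$ to forward invariant sets along any sequence of outer approximations whose grid diameters and errors tend to zero. In~\cite{KMV2}, such a lift is obtained for cofiltrations, while for general sequences the lift takes values in the larger lattice of attracting sets.
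\end{example}

\end{document}
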